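\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\DeclareMathOperator*{\av}{av}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\tr}{tr}

\title{The Entropy Required for Balanced Allocation with Simple Hash Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much entropy a stream of keys needs in order that $d$-choice allocation into $m$ cells, driven by a $k$-wise independent hash function, attains its ideal maximum load. Chung, Mitzenmacher and Vadhan showed that $(d+1)\log m$ bits per key are sufficient. We show that the true requirement is $(1+\Theta(1/k))\log m$ bits, with implied constants that do not depend on $d$. We also show that, given $4$-wise independence and $(1+\delta)\log m$ bits per key, every process that updates $d$ hashed cells per key follows the fluid limit of truly random hashing.
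\end{abstract}

\section{Introduction}\label{sec:1}

A basic theorem of randomised load balancing is that of Azar, Broder, Karlin and Upfal~\cite{ABKU}. Let $\Theta(m)$ keys arrive one at a time, and place each in the least loaded of $d\ge2$ cells chosen at random from $m$. Then, with probability tending to one, the maximum load is at most
\begin{equation}\label{eq:ideal}
\log_d\log m+O(1)\ .
\end{equation}
In a hash table the $d$ cells of a key $x$ are given by a hash value $h(x)=(h_1(x),\ldots,h_d(x))$, and the proof of~\eqref{eq:ideal} treats $h$ as truly random. For worst-case keys, independence of order $O(\log m)$ is enough for V\"ocking's analysis~\cite{Vocking}, and several special families of functions have been analysed directly~\cite{RRW,Chen,DKRT,AKT}.

Mitzenmacher and Vadhan~\cite{MV} proposed an explanation for the practical success of much simpler functions: the keys are themselves somewhat unpredictable. They modelled the keys as a block source~\cite{CG}, in which each key has a prescribed amount of R\'enyi entropy given its predecessors and the dependence between keys is otherwise arbitrary. We consider two questions about this model: (1) how much entropy is needed for~\eqref{eq:ideal}; and (2) how much is needed for the table as a whole to evolve as it would under truly random hashing.

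\subsection{The Maximum-Load Problem}

The bounds of~\cite{MV} were sharpened by Chung and Vadhan~\cite{CV}, and the combined account~\cite{CMV} contains the following result.

\medskip
\begin{proposition}\label{pro:CMV}
If $h$ is pairwise independent and each key has conditional R\'enyi entropy at least $\beta\log m$, where $\beta>d+1$, then~\eqref{eq:ideal} holds with probability tending to one.
\end{proposition}
\medskip

The bound in~\cite{CMV} for $4$-wise independent functions has the same leading term. Both are proved by comparing the whole sequence of hash values with a uniform sequence. This needs at least $d\log m$ bits per key, because each hash value has that many bits. To our knowledge, it has remained unknown whether the true requirement grows with $d$. (The recent work~\cite{SSV} on linear hashing of random inputs concerns the load of a single cell.)

A result of Kenthapadi and Panigrahy~\cite{KP} suggests that much less might suffice.

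\medskip
\begin{proposition}\label{pro:KP}
Let $d=2$, and let $m$ keys take their pairs of cells independently and uniformly from the edges of a fixed $m^\delta$-regular graph. Then the maximum load is at most $\log\log m+O(1/\delta)+O(1)$ with probability tending to one.
\end{proposition}
\medskip

Each choice here has only about $(1+\delta)\log m$ bits of entropy. Two things separate this setting from that of Proposition~\ref{pro:CMV}. First, the law of the next key of a block source may depend on the entire history, and $h$ may be designed with the source in mind. Second, for $d\ge3$ the candidate tuples form a hypergraph with only $m^{1+\delta}$ edges, while spectral methods certify quasi-randomness of $d$-uniform hypergraphs only from about $m^{d/2}$ edges~\cite{AOW}.

Let $\beta(k)\log m$ be the entropy required by $k$-wise independent functions (Definition~\ref{def:adm}). We prove in Corollary~\ref{cor:main} that, for all $d\ge2$ and $k\ge4$,
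\begin{equation}\label{eq:main}
1+\frac1{4k}\ \le\ \beta(k)\ \le\ \min\Big\{2,\ 1+\frac4{k-1}\Big\}\ .
\end{equation}

\subsection{The Fluid-Limit Problem}

Under truly random hashing, the fraction of cells with a given load follows a deterministic trajectory, the fluid limit~\cite{Mitz}. The same is true of any process in which a key reads and rewrites the states of its $d$ cells. The general comparison theorem of~\cite{CMV} transfers such limits to block sources, again at $(d+1)\log m$ bits per key. Theorem~\ref{thm:fluid} transfers them at $(1+\delta)\log m$ bits, using $4$-wise independence and with a polynomially small error.

The reason is informational. An upcoming key either has so much entropy that its hash value is essentially uniform, or it can learn only $O(\log m)$ bits from the intervening keys. What it learns is independent of $h$, so it is rarely concentrated on the few keys that visit its cells. We make this precise by summing divergence increments and applying Pinsker's inequality, a device also used in the pinning and correlation-rounding lemmas of~\cite{Montanari,RT}.

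\subsection{Paper Outline \& Notation}

Section~\ref{sec:2} defines $\beta(k)$ and gives the counterexample behind the lower bound in~\eqref{eq:main}. Section~\ref{sec:3} states the fluid-limit theorem, which is proved in Appendix~\ref{app:A}. Section~\ref{sec:4} proves the upper bound in~\eqref{eq:main}, and Section~\ref{sec:5} concludes. The standard inequalities that we use are stated in Appendix~\ref{app:B}.

We write $[m]=\{1,\ldots,m\}$ and $\av_v=\frac1m\sum_{v\in[m]}$. Logarithms are binary unless a base is shown. Probability vectors are rows, $\e_q$ is the unit vector at $q$, and $\|\cdot\|$ is the spectral norm. For a process $Z$ we write $\Delta Z_s=Z_s-Z_{s-1}$. We fix $d\ge2$ and $\alpha>0$, and there are $n=\lfloor\alpha m\rfloor$ keys. The letter $C$ denotes constants that depend only on $d$ and $\alpha$. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ may also depend on $k$ and $\delta$.

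\section{Definitions \& Counterexample}\label{sec:2}

\subsection{Block Sources and Greedy Allocation}\label{sec:2A}

Let $\U$ be a finite set of any size. A random function $h:\U\to[m]^d$ is \emph{$k$-wise independent} if its values at any $k$ distinct keys are independent and uniform. This includes the case of $d$ separately drawn $k$-wise independent functions $h_1,\ldots,h_d$.

Let $\mathbf X=X_1,\ldots,X_n$ be random keys, independent of $h$. Put $\F_t=\sigma(X_1,\ldots,X_t)$ and $\mu_t^*(x)=\Pr[X_t=x\mid\F_{t-1}]$. We call $\mathbf X$ a \emph{$\beta$-source} if, almost surely,
\begin{equation*}
\sum_{x\in\U}\mu_t^*(x)^2\le m^{-\beta}\ ,\quad\forall t\in[n]\ .
\end{equation*}
The \emph{greedy scheme} ignores a key that is already stored. It places a new key $X_t$ in a least loaded cell among $h_1(X_t),\ldots,h_d(X_t)$. Ties may be broken by any rule that uses $h$, the keys $X_1,\ldots,X_t$ and independent coins.

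\medskip
\begin{definition}[Admissible Entropy]\label{def:adm}
A number $\beta$ is \emph{$k$-admissible} if there is a constant $c$ such that the probability that the greedy maximum load exceeds $\log_d\log m+c$ tends to zero as $m\to\infty$, uniformly over all $\U$, all $k$-wise independent $h$, all $\beta$-sources and all tie-breaking rules. We let $\beta(k)$ denote the infimum of the $k$-admissible numbers.
\end{definition}
\medskip

For a $(1+\delta)$-source, put $\eta\triangleq m^{-\delta/2}$ and
\begin{equation*}
\mu_t(x)\triangleq\begin{cases}\mu_t^*(x),&\text{if }\mu_t^*(x)\le\eta/m\text{ and }x\notin\{X_1,\ldots,X_{t-1}\},\\0,&\text{otherwise.}\end{cases}
\end{equation*}
We call $X_t$ \emph{ordinary} if $\mu_t(X_t)>0$. The keys with $\mu_t^*(x)>\eta/m$ have total mass at most $m^{-1-\delta}\cdot m/\eta=\eta$. The earlier keys with $\mu^*_t(x)\le\eta/m$ have total mass at most $\alpha\eta$. Hence
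\begin{equation}\label{eq:mass}
1-\sum_x\mu_t(x)\le(1+\alpha)\eta\ .
\end{equation}

\subsection{A Counterexample}

We first show that an excess entropy of order $(\log m)/k$ is necessary, even for a uniformly random set of distinct keys. Planting a structure that $k$ keys cannot detect is a familiar way to defeat limited independence; see~\cite{AN,CK}. Here we plant a dense hypergraph of large girth and restore exact independence by exchanging small trees.

\medskip
\begin{theorem}\label{thm:converse}
Let $k\ge2$. For all large $m$ there are a $k$-wise independent $h$ and a $(1+\frac1{4k})$-source of distinct keys with the following property. With probability $1-o(1)$, every assignment of the keys to their cells has maximum load $\Omega(m^{1/(12k)})$.
\end{theorem}
\medskip

\begin{IEEEproof}
A \emph{hypergraph} will mean a vertex set together with a multiset of ordered $d$-tuples of vertices, called edges. Connectivity and cycles refer to the incidence multigraph, so an edge with a repeated coordinate is a cycle with one edge. A \emph{tree} is a connected hypergraph without cycles; a single vertex is a tree. Let $\mathcal T$ be the finite set of isomorphism types of trees with at most $k$ edges, and let $\sub(F,G)$ count the sub-hypergraphs of $G$ isomorphic to $F$.

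\emph{The planted hypergraph.} We use Erd\H{o}s's deletion method~\cite{Erdos}. Put $\rho=\lfloor m^{1/(3k)}\rfloor$, and choose $\rho^{k+1}$ independent uniform edges on $\rho^k$ vertices. The expected number of cycles with $j$ edges is at most $(d^2\rho)^j$. The expected number of copies of a tree with $j$ edges is at most $\rho^{k+j}$. Fix an outcome in which these counts, for all $j\le k$, are within a constant factor of the stated bounds. Delete an edge from every cycle with at most $k$ edges. We obtain a hypergraph $H$ with $\rho^k$ vertices, at least $\rho^{k+1}/2$ edges, no cycle with at most $k$ edges, and $\sub(T,H)=O(m^{2/3})$ for all $T\in\mathcal T$.

\emph{Compensation.} The matrix $(\sub(T,T'))_{T,T'\in\mathcal T}$ is unitriangular when trees are ordered by their number of edges. There are therefore integers $c_{T'}=O(m^{2/3})$ with
\begin{equation*}
\sub(T,H)=\sum_{T'\in\mathcal T}c_{T'}\sub(T,T')\ ,\quad\forall T\in\mathcal T\ .
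\end{equation*}
Let $A$ be the disjoint union of $c_T$ copies of each $T$ with $c_T>0$. Let $A'$ be the disjoint union of $H$ and $|c_T|$ copies of each $T$ with $c_T<0$. Then $\sub(F,A)=\sub(F,A')$ for every connected $F$ with at most $k$ edges, both sides being zero when $F$ is not a tree. In particular, $A$ and $A'$ have equally many vertices and equally many edges.

Let $g:[m]\to[m]^d$ be truly random, and let $G$ be the hypergraph on $[m]$ whose edges are the values of $g$. For each $T\in\mathcal T$, the number of components of $G$ isomorphic to $T$ has mean $\Omega(m)$. It changes by $O(1)$ when one value of $g$ is changed. By the bounded-differences inequality, with probability $1-o(1)$ some components of $G$ form a copy of $A$. In that case replace this copy by $A'$, using the same cells and keys. Otherwise change nothing. Call the result $G'$. Finally, relabel its keys and its cells by independent uniform permutations, and let $h$ on $[m]$ be the resulting function.

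\emph{Independence.} Let $\hom(F,G)$ count the pairs consisting of a vertex map and an edge map from $F$ to $G$ that preserve coordinates. Let $\inj(F,G)$ count those pairs in which both maps are injective. As for graphs~\cite{Lovasz}, $\hom(F,\cdot)$ is the sum of $\inj(F',\cdot)$ over the quotients $F'$ of $F$, and this triangular relation is invertible. Moreover, $\hom(F,\cdot)$ is multiplicative over the components of $F$.

By construction, $\inj(F,G')=\inj(F,G)$ for connected $F$ with at most $k$ edges. Quotients of such an $F$ are of the same kind, so the same equality holds for $\hom$. It then holds for $\hom$, and hence for $\inj$, for \emph{every} $F$ with at most $k$ edges.

Now fix distinct keys $x_1,\ldots,x_k\in[m]$ and tuples $\uu_1,\ldots,\uu_k$. The tuples form a hypergraph $F$, say on $v$ vertices. Writing $(m)_j$ for the falling factorial,
\begin{equation*}
\Pr\big[h(x_i)=\uu_i\ \forall i\big]=\frac{\E\inj(F,G')}{(m)_k(m)_v}=\frac{\E\inj(F,G)}{(m)_k(m)_v}=\Pr\big[g(x_i)=\uu_i\ \forall i\big]=m^{-dk}\ .
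\end{equation*}

\emph{The source.} Extend $h$ by independent uniform values to a set $\U\supset[m]$ of size $n+\lceil m^{1+1/(4k)}\rceil$. Draw the $n$ keys uniformly without replacement. This is a $(1+\frac1{4k})$-source. If $H$ was planted, the number of its keys that are drawn is hypergeometric with mean $\Omega(\rho^{k+1}m^{-1/(4k)})$. By Chebyshev's inequality it is at least half of its mean with probability $1-o(1)$. All of these keys must be placed in the $\rho^k$ cells of $H$, and $\rho\,m^{-1/(4k)}=\Omega(m^{1/(12k)})$.
\end{IEEEproof}

\section{Main Results for the Fluid Limit}\label{sec:3}

\subsection{A Transfer Theorem for Local Rules}

A \emph{local rule} consists of a finite set of states $\Q$, an initial state $q_0$ shared by all cells, and random maps $f_1,\ldots,f_n:\Q^d\to\Q^d$. The maps are independent of one another and of $(h,\mathbf X)$. If $X_t$ is a new key with $d$ distinct cells, then the states of these cells are replaced by their image under $f_t$. If $X_t$ is an old key or has a repeated cell, the states of its cells may change in any way determined by $h$, $X_1,\ldots,X_t$ and $f_1,\ldots,f_t$. No other cell changes. Let $\hat p_t$ be the empirical distribution of the $m$ states after step $t$.

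For $m\ge d$, the \emph{fluid trajectory} is defined by $p_0=\e_{q_0}$ and
\begin{equation*}
p_t=p_{t-1}K_t\ ,\qquad K_t\triangleq I+\frac1m\sum_{a=1}^d(T_{t,a}-I)\ .
\end{equation*}
Here $T_{t,a}(q,q')$ is the probability that the $a$th output of $f_t$ is $q'$, when the $a$th input is $q$ and the other inputs are drawn independently from $p_{t-1}$. Each $K_t$ is a deterministic stochastic matrix. The trajectory depends on neither the source nor the hash function.

\medskip
\begin{theorem}\label{thm:fluid}
Let $0<\delta\le1/2$, let $h$ be $4$-wise independent, and let $\mathbf X$ be a $(1+\delta)$-source. For every local rule and every $t\in[n]$,
\begin{equation*}
\E\|\hat p_t-p_t\|_1\le C|\Q|^{d-1}m^{-\delta/4}\ .
\end{equation*}
The same bound holds for the $\ell_1$ distance between $p_{t-1}^{\otimes d}$ and the law of the $d$ states that $X_t$ finds on arrival.
\end{theorem}
\medskip

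The proof is in Appendix~\ref{app:A}.

\subsection{Special Cases}

Consider the greedy scheme with uniformly random tie-breaking, and truncate the loads at $\ell$. This is a local rule. For $1\le i\le\ell$, the tails $\pi_{i,t}=\sum_{j\ge i}p_t(j)$ satisfy
\begin{equation*}
\pi_{i,t}=\pi_{i,t-1}+\frac1m\big(\pi_{i-1,t-1}^d-\pi_{i,t-1}^d\big)\ .
\end{equation*}
This is the discrete form of the differential equations in~\cite{Mitz}. The load distribution is therefore asymptotically that of truly random hashing.

A Bloom filter is the rule with $\Q=\{0,1\}$ that sets all $d$ cells to $1$. In this case $p_t(0)=(1-d/m)^t$. The last key thus finds all of its cells set with probability $(1-e^{-\alpha d})^d+O(m^{-\delta/4})$.

\section{Main Results for the Maximum Load}\label{sec:4}

\subsection{An Upper Bound for $\beta(k)$}

\begin{theorem}\label{thm:load}
Let $k\ge4$, let $h$ be $k$-wise independent, and let $\mathbf X$ be a $(1+\delta)$-source. Suppose that $\delta>4/(k-1)$ or $\delta>1$. Then the greedy maximum load is at most $\log_d\log m+O(1)$ with probability $1-m^{-\Omega(1)}$.
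\end{theorem}
\medskip

Together with Theorem~\ref{thm:converse}, this gives the entropy requirement.

\medskip
\begin{corollary}\label{cor:main}
For all $d\ge2$, $\alpha>0$ and $k\ge4$, the bounds~\eqref{eq:main} hold. In particular, $\beta(k)=1+\Theta(1/k)$ with absolute implied constants.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:load}}

Let $S_i$ be the set of cells whose final load is at least $i$. Fix $\kappa>0$, sufficiently small in terms of $k$ and $\delta$, and let $m$ be large. Theorem~\ref{thm:fluid} will reduce $|S_i|$ to $m^{1-3\kappa}$. A constant number of further levels will then remove what is left.

\medskip
\begin{lemma}\label{lem:bulk}
There is an $\ell=\log_d\log m+O(1)$ such that $\Pr[|S_\ell|>m^{1-3\kappa}]=O(m^{-\kappa})$.
\end{lemma}
\medskip

\begin{IEEEproof}
Consider the local rule on $\Q=\{0,\ldots,\ell\}$, with initial state $0$, in which a new key raises \emph{every} one of its cells of minimal state by one, unless that state is $\ell$. Old keys do nothing.

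We claim that the state of each cell is always at least the minimum of $\ell$ and its greedy load. Suppose that the greedy scheme places a key in a cell whose load and state both equal $i<\ell$. The other cells of the key have load at least $i$, and so by induction they have state at least $i$. The chosen cell is therefore raised. No other case can violate the claim.

For $i<\ell$, the tails of the fluid trajectory satisfy
\begin{equation*}
0\le\pi_{i+1,t}-\pi_{i+1,t-1}=\frac dm\,p_{t-1}(i)\,\pi_{i,t-1}^{d-1}\le\frac dm\,\pi_{i,t-1}^d\ .
\end{equation*}
It follows that $\pi_{i,t}\le\binom ti(d/m)^i\le(\alpha d)^i/i!$ and that $\pi_{i+1,n}\le\alpha d\,\pi_{i,n}^d$. Put $b=\max\{1,\alpha d\}$, and choose a constant $i_0$ with $b(\alpha d)^{i_0}/i_0!\le1/2$. Since $b\pi_{i+1,n}\le(b\pi_{i,n})^d$, the choice $\ell=i_0+\lceil\log_d\log m\rceil$ gives $\pi_{\ell,n}\le1/m$. Theorem~\ref{thm:fluid}, applied with $\delta'=\min\{\delta,1/2\}$, now yields
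\begin{equation*}
\E|S_\ell|\le1+C(\ell+1)^{d-1}m^{1-\delta'/4}=O(m^{1-4\kappa})\ .
\end{equation*}
Markov's inequality completes the proof.
\end{IEEEproof}
\medskip

If $\delta>1$, then for the rest of this section we replace $\mu_t$ by $\mu_t^*$ and call every key ordinary. Put $w(x)=\sum_t\mu_t(x)$, and define the $m\times m$ matrices
\begin{equation*}
W\triangleq\sum_xw(x)\,\e_{h_1(x)}^\top\e_{h_2(x)}\ ,\qquad\overline W\triangleq W-\E[W\mid\mathbf X]\ .
\end{equation*}
The weights $w$ are determined by $\mathbf X$ and sum to at most $n$. Each entry of $\E[W\mid\mathbf X]$ is therefore at most $\alpha/m$.

\medskip
\begin{lemma}\label{lem:spectral}
With probability $1-O(m^{-\kappa})$, we have $\|\overline W\|\le m^{-3\kappa}$ and no cell stores $k$ keys that were not ordinary on arrival.
\end{lemma}
\medskip

\begin{IEEEproof}
If $\delta>1$, the second claim is vacuous. For the first, pairwise independence gives
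\begin{equation*}
\E\big[\tr\overline W\,\overline W^\top\bigm|\mathbf X\big]\le\sum_xw(x)^2\le n^2m^{-1-\delta}\le\alpha^2m^{1-\delta}\ ,
\end{equation*}
and we apply Markov's inequality.

Otherwise $\delta>4/(k-1)$. Put $r=\lfloor k/2\rfloor$, so that $r\delta>2$, and condition on $\mathbf X$. Every term in the expansion of $\tr(\overline W\,\overline W^\top)^r$ involves at most $2r$ keys. Its mean may therefore be computed as though $h$ were truly random. In that case $\overline W$ is a sum of independent centred matrices. Since $w(x)\le\alpha\eta$, each has norm at most $2\alpha\eta$, and the variance parameter is at most $\sum_xw(x)^2/m\le\alpha^2\eta$. Lemma~\ref{lem:bernstein} shows that $\|\overline W\|\le m^\kappa\sqrt\eta$ except with probability $2m\exp(-\Omega(m^\kappa))$. We always have $\|\overline W\|\le2n$. Hence $\E\tr(\overline W\,\overline W^\top)^r\le2m(m^{2\kappa}\eta)^r$. For the given $h$, it follows that
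\begin{equation*}
\Pr\big[\|\overline W\|>m^{-3\kappa}\big]\le2m^{1+r(8\kappa-\delta/2)}=O(m^{-\kappa})\ .
\end{equation*}

The expected number of new keys that are not ordinary is at most $n\eta$. With probability $1-O(m^{-\kappa})$ there are at most $m^{1+\kappa}\eta$ of them. They are distinct and are determined by $\mathbf X$. By $k$-wise independence, the probability that some cell is a choice of $k$ of them is then at most $m(dm^\kappa\eta)^k=O(m^{-\kappa})$.
\end{IEEEproof}
\medskip

We finish by layered induction, as in~\cite{ABKU}. Let $N_i$ count the times $t$ at which $X_t$ is ordinary and finds both $h_1(X_t)$ and $h_2(X_t)$ with load at least $i$. Let $\Lambda_i$ be the sum over $t$ of the conditional probabilities of these events, given $h$, the coins and $\F_{t-1}$. Loads never decrease, so
\begin{equation}\label{eq:comp}
\Lambda_i\le\sum_{u,v\in S_i}W(u,v)\le\frac{\alpha|S_i|^2}m+\|\overline W\|\,|S_i|\ .
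\end{equation}

Assume that the event of Lemma~\ref{lem:spectral} holds. Each cell of $S_{i+k}$ received $k$ keys after its load reached $i$, and at least one of them was ordinary. That key found all of its cells with load at least $i$. Thus $|S_{i+k}|\le N_i$.

Put $\lambda_j=m^{1-(3+j)\kappa}$ and $i=\ell+jk$. If $|S_i|\le\lambda_j$, then~\eqref{eq:comp} gives $\Lambda_i\le(1+\alpha)m^{-3\kappa}\lambda_j$. By Lemma~\ref{lem:lenglart},
\begin{equation*}
\Pr\big[N_i>\lambda_{j+1},\ \Lambda_i\le(1+\alpha)m^{-3\kappa}\lambda_j\big]\le(1+\alpha)m^{-2\kappa}\ .
\end{equation*}
Starting from Lemma~\ref{lem:bulk}, a union bound shows that $|S_{\ell+jk}|\le\lambda_j$ for all $j\le\lceil1/\kappa\rceil$, with probability $1-O(m^{-\kappa})$. The last of these bounds is less than one. The maximum load is therefore less than $\ell+k\lceil1/\kappa\rceil$. \hfill$\square$

\begin{remark}
Theorems~\ref{thm:fluid} and~\ref{thm:load} apply in particular to $d$ separately drawn hash functions. The function in Theorem~\ref{thm:converse} is a single $k$-wise independent function into $[m]^d$. We do not claim the lower bound for the narrower class of separately drawn functions.
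\end{remark}

\section{Conclusion}\label{sec:5}

The entropy that a block source needs for $d$-choice allocation with $k$-wise independent hashing is $(1+\Theta(1/k))\log m$ bits per key, whatever the value of $d$. The factor $d+1$ in Proposition~\ref{pro:CMV} comes from asking that the whole hashed sequence look uniform. The table needs only that each key find nearly independent states in its cells, and Theorem~\ref{thm:fluid} provides this for every local rule. We have not determined $\beta(k)$ exactly for any fixed $k$, and our upper bound does not cover $k=2$ or $k=3$.

\appendices

\section{Proof of Theorem~\ref{thm:fluid}}\label{app:A}

Let $\G_t=\sigma(h,X_1,\ldots,X_t,f_1,\ldots,f_t)$. Given $\G_{t-1}$, the key $X_t$ has law $\mu_t^*$. Every $(\F_t)$-martingale is also a $(\G_t)$-martingale. Let $I_t(v)$ be the indicator that $X_t$ is ordinary and $v\in\{h_1(X_t),\ldots,h_d(X_t)\}$.

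\subsection{A Decoupling Lemma}

We attach bounded martingales to the cells, each of which moves appreciably only when its cell is visited. The next lemma shows that the source cannot steer a key towards cells whose martingales are jointly atypical.

\medskip
\begin{lemma}\label{lem:decouple}
Fix $0\le t<n$ and $a\in[d]$. For $j\ne a$ and $v\in[m]$, let $(M_s^j(v))_{0\le s\le t}$ be a real $(\G_s)$-martingale with
\begin{equation*}
M_0^j(v)=c_j\ ,\qquad|M_s^j(v)|\le6d\ ,\qquad|\Delta M_s^j(v)|\le6d\big(I_s(v)+1/m\big)\ ,
\end{equation*}
where the $c_j$ are constants. For $\uu\in[m]^d$ put $\Phi_s(\uu)=\prod_{j\ne a}M_s^j(u_j)-\prod_{j\ne a}c_j$, and let
\begin{equation*}
V(v)\triangleq m\sum_x\mu_{t+1}(x)\,\one[h_a(x)=v]\,\Phi_t(h(x))\ .
\end{equation*}
Then $\E\av_vV(v)^2\le C\eta$.
\end{lemma}
\medskip

\begin{IEEEproof}
Define
\begin{equation*}
\Psi_s(\uu,\uu')\triangleq m\,\one[u_a=u_a']\,\Phi_s(\uu)\Phi_s(\uu')\ ,\qquad
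Z_s(x,y)\triangleq\one[x\ne y]\;\E\big[\mu_{t+1}(x)\mu_{t+1}(y)\bigm|\F_s\big]\ .
\end{equation*}
The array $Z_s$ is a symmetric, non-negative martingale of total mass at most one. Write $z_s(x)=\sum_yZ_s(x,y)$ and $\langle Z,\Psi\rangle=\sum_{x,y}Z(x,y)\Psi(h(x),h(y))$. Since $\mu_{t+1}$ vanishes on old keys and $\mu_s\le\eta/m$, for $1\le s\le t$ we have
\begin{equation}\label{eq:old}
z_s(X_s)=0\ ,\qquad\E\big[z_{s-1}(X_s)\,\one[X_s\text{ ordinary}]\big]\le\eta/m\ .
\end{equation}

When $\av_vV(v)^2$ is expanded, the diagonal terms contribute at most $Cm\sum_x\mu_{t+1}(x)^2\le C\eta$. The remaining terms sum to $\langle Z_t,\Psi_t\rangle$. Now $\Psi_0=0$ and $\E\langle\Delta Z_s,\Psi_{s-1}\rangle=0$, so
\begin{equation}\label{eq:split}
\E\langle Z_t,\Psi_t\rangle=\sum_{s=1}^t\E\langle Z_{s-1},\Delta\Psi_s\rangle+\sum_{s=1}^t\E\langle\Delta Z_s,\Delta\Psi_s\rangle\ .
\end{equation}

\emph{Increments of $\Psi$.} List the $2(d-1)$ coordinates of $(\uu,\uu')$ outside position $a$ as $v_1,\ldots,v_{2d-2}$. Put $\iota_i=I_s(v_i)+1/m$ and
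\begin{equation*}
b_s\triangleq m\,\one[u_a=u_a']\sum_i\iota_i\ ,\qquad b_s'\triangleq m\,\one[u_a=u_a']\sum_{i\ne i'}\iota_i\iota_{i'}\ .
\end{equation*}
The product $\Phi_s(\uu)\Phi_s(\uu')$ is a multilinear polynomial in $2(d-1)$ bounded martingales. Hence $|\Delta\Psi_s|\le Cb_s$. Moreover, the part of $\Delta\Psi_s$ that is linear in their increments has conditional mean zero given $\G_{s-1}$, and the rest is at most $Cb_s'$ in absolute value.

Condition on $\mathbf X$. Let each of $\uu$ and $\uu'$ be either the hash value of a specified key or a fresh uniform tuple; if two keys are specified, let them be distinct. Suppose that $X_s$ is not ordinary or is not a specified key. In the first case $I_s=0$. In the second, $\uu$, $\uu'$ and $h(X_s)$ are independent and uniform. Either way,
\begin{equation}\label{eq:three}
\E[b_s\mid\mathbf X]\le C/m\ ,\qquad\E[b_s'\mid\mathbf X]\le C/m^2\ .
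\end{equation}
In the remaining case both conditional means are at most $C$.

\emph{The first sum in~\eqref{eq:split}.} The array $Z_{s-1}$ is determined by $\mathbf X$ and is $\G_{s-1}$-measurable. By~\eqref{eq:old} and~\eqref{eq:three}, each term is at most $C/m^2+C\eta/m$ in absolute value. The sum is therefore at most $C\eta$.

\emph{The second sum in~\eqref{eq:split}.} As $\U$ may be arbitrarily large, we first reduce to a polynomial number of keys. Put $\zeta=m^{-4d-6}$ and
\begin{equation*}
L_s\triangleq\big\{x:z_r(x)>\zeta\text{ for some }0\le r\le s\big\}\ .
\end{equation*}
These sets increase, $L_s$ is $\F_s$-measurable, and $|L_t|\le(n+1)/\zeta$. For $L\subseteq\U$, let $\nu_x^L$ be the point mass at $h(x)$ if $x\in L$, and the uniform law on $[m]^d$ otherwise. For an array $Z$ put $Z^L=\sum_{x,y}Z(x,y)\,\nu_x^L\otimes\nu_y^L$. For a signed measure $\nu$ on pairs of tuples put $\|\nu\|_{(s)}=\sum_{\uu,\uu'}|\nu(\uu,\uu')|\,b_s(\uu,\uu')$. Then $|\langle\Delta Z_s,\Delta\Psi_s\rangle|\le C\|(\Delta Z_s)^\U\|_{(s)}$, and
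\begin{equation}\label{eq:four}
(\Delta Z_s)^\U=\big(Z_s^\U-Z_s^{L_s}\big)-\big(Z_{s-1}^\U-Z_{s-1}^{L_{s-1}}\big)+\big(Z_s^{L_s}-Z_s^{L_{s-1}}\big)+(\Delta Z_s)^{L_{s-1}}\ .
\end{equation}
We bound the four terms in turn.

The entry of $Z_s^\U-Z_s^{L_s}$ at $(\uu,\uu')$ equals
\begin{equation*}
\sum_{x\notin L_s,\,y}Z_s(x,y)\big(\one[h(x)=\uu]-m^{-d}\big)\nu_y^\U(\uu')+\sum_{x,\,y\notin L_s}Z_s(x,y)\,\nu_x^{L_s}(\uu)\big(\one[h(y)=\uu']-m^{-d}\big)\ .
\end{equation*}
Square the first sum and condition on $\mathbf X$. By $4$-wise independence, the product of the terms indexed by $(x,y)$ and $(x',y')$ has mean zero unless $x\in\{x',y'\}$. The second moment is therefore at most $2\sum_{x\notin L_s}z_s(x)^2\le2\zeta$. The second sum is treated in the same way. There are $m^{2d}$ entries and $b_s\le Cm$. Each of the first two terms of~\eqref{eq:four} thus has expected $\|\cdot\|_{(s)}$-norm at most $Cm^{2d+1}\sqrt\zeta=C/m^2$.

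The third term involves only pairs that meet $L_s\setminus L_{s-1}$. Pairs that contain $X_s$ have no mass under $Z_s$, by~\eqref{eq:old}. So~\eqref{eq:three} and the martingale property give
\begin{equation*}
\sum_s\E\big\|Z_s^{L_s}-Z_s^{L_{s-1}}\big\|_{(s)}\le\frac Cm\sum_s\E\sum_{x\in L_s\setminus L_{s-1}}z_s(x)=\frac Cm\sum_s\E\sum_{x\in L_s\setminus L_{s-1}}z_t(x)\le\frac Cm\ .
\end{equation*}

The fourth term depends on $\Delta Z_s$ only through the array $\widetilde Z_s$ obtained from $\Delta Z_s$ by merging all keys outside $L_{s-1}$ into one symbol. If $X_s\in L_{s-1}$, the entries of $\widetilde Z_s$ that involve $X_s$ have total absolute value at most $2z_{s-1}(X_s)$. Hence~\eqref{eq:old} and~\eqref{eq:three} give
\begin{equation}\label{eq:coarse}
\E\big\|(\Delta Z_s)^{L_{s-1}}\big\|_{(s)}\le\frac Cm\,\E\|\widetilde Z_s\|_1+\frac{C\eta}m\ .
\end{equation}

Number the keys of $L_t$ by $1,2,\ldots$ in their order of entry, breaking ties by a fixed order on $\U$. Give every other key the number $0$. Let $\Pi$ be the image of $Z_t$ under this numbering, completed to a probability vector by one extra point. It lives on a fixed set of at most $m^C$ points. Put $\Pi_s=\E[\Pi\mid\F_s]$. The numbering of $L_{s-1}$ is $\F_{s-1}$-measurable. So $\widetilde Z_s$ is obtained from $\Delta\Pi_s$ by dropping the extra point and merging all numbers outside $\{1,\ldots,|L_{s-1}|\}$. Thus $\|\widetilde Z_s\|_1\le\|\Delta\Pi_s\|_1$, and Lemma~\ref{lem:pinsker} gives
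\begin{equation*}
\sum_s\E\|\widetilde Z_s\|_1\le C\sqrt{m\log m}\ .
\end{equation*}
Summing~\eqref{eq:coarse} over $s$ and adding the other three terms, we bound the second sum in~\eqref{eq:split} by $C(\sqrt{(\log m)/m}+\eta)$. This is at most $C\eta$ because $\delta\le1/2$.
\end{IEEEproof}

\subsection{Decomposition of the States}

Let $\sigma_t(v)=\e_q$ when cell $v$ is in state $q$ after step $t$. Define the $\G_{t-1}$-measurable quantities
\begin{align*}
D_{t,a}(v)&\triangleq m\sum_x\mu_t(x)\,\one[h_a(x)=v]\ ,\\
R_{t,a}(v)&\triangleq m\sum_x\mu_t(x)\,\one[h_a(x)=v]\bigotimes_{j\ne a}\sigma_{t-1}(h_j(x))\ .
\end{align*}
Note that $\|R_{t,a}(v)\|_1=D_{t,a}(v)$. Given $\mathbf X$, the variable $D_{t,a}(v)$ has mean $\sum_x\mu_t(x)$ and variance at most $m\sum_x\mu_t(x)^2\le\eta$. With~\eqref{eq:mass}, this gives
\begin{equation}\label{eq:degree}
\E\big(D_{t,a}(v)-1\big)^2\le C\eta\ .
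\end{equation}
Call $v$ \emph{crowded} at time $t$ if $D_{t,a}(v)>2$ for some $a$. This has probability at most $C\eta$.

Let $\mathbf q_t\in\Q^d$ be the states that $X_t$ finds, and let $f_{t,a}$ be the $a$th output of $f_t$. Put
\begin{equation*}
J_t(v)\triangleq\one[X_t\text{ ordinary},\ v\text{ not crowded}]\sum_a\one[h_a(X_t)=v]\big(\e_{f_{t,a}(\mathbf q_t)}-\sigma_{t-1}(v)\big)\ .
\end{equation*}
We have $\Delta\sigma_t(v)=J_t(v)$ for every $v$, unless $X_t$ is not ordinary, has a repeated cell, or has a crowded cell. By~\eqref{eq:mass}, \eqref{eq:degree} and the Cauchy--Schwarz inequality, the probability of these exceptions is at most
\begin{equation*}
(1+\alpha)\eta+\frac{d^2}m+\sum_a\av_v\E\big[D_{t,a}(v)\,\one[v\text{ crowded}]\big]\le C\sqrt\eta\ .
\end{equation*}
An exception affects at most $d$ cells. Therefore
\begin{equation}\label{eq:except}
\E\av_v\|\Delta\sigma_t(v)-J_t(v)\|_1\le C\sqrt\eta/m\ .
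\end{equation}

For $q\in\Q$ and a real vector $R$ indexed by $\Q^{d-1}$, define
\begin{equation*}
\Gamma_{t,a}(q,R)\triangleq\sum_{\mathbf z\in\Q^{d-1}}R(\mathbf z)\big(\E\,\e_{f_{t,a}(q,\mathbf z)}-\e_q\big)\ ,
\end{equation*}
where $q$ is the $a$th input and $\mathbf z$ gives the other inputs. This is linear in $R$ and has $\ell_1$ norm at most $2\|R\|_1$. If $\sigma_{t-1}(v)=\e_q$, then
\begin{align}
\label{eq:true}\E[J_t(v)\mid\G_{t-1}]&=\frac1m\,\one[v\text{ not crowded}]\sum_a\Gamma_{t,a}\big(q,R_{t,a}(v)\big)\ ,\\
\label{eq:fluid}\sigma_{t-1}(v)(K_t-I)&=\frac1m\sum_a\Gamma_{t,a}\big(q,p_{t-1}^{\otimes(d-1)}\big)\ .
\end{align}
Put $\xi_t(v)=J_t(v)-\E[J_t(v)\mid\G_{t-1}]$, and define $\varepsilon_t(v)$ by
\begin{equation}\label{eq:decomp}
\sigma_t(v)=\sigma_{t-1}(v)K_t+\xi_t(v)+\varepsilon_t(v)\ .
\end{equation}
From~\eqref{eq:true} we have
\begin{equation}\label{eq:xi}
\|\xi_t(v)\|_1\le2d\,I_t(v)+4d/m\ .
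\end{equation}
Let
\begin{equation*}
\gamma_t\triangleq\max_a\E\av_v\big\|R_{t,a}(v)-p_{t-1}^{\otimes(d-1)}\big\|_1\ ,\qquad
\Err_t(v)\triangleq\sum_{s\le t}\|\varepsilon_s(v)\|_1\ ,\qquad
E_t\triangleq\E\av_v\Err_t(v)\ .
\end{equation*}
Then $E_0=0$, and~\eqref{eq:except}, \eqref{eq:true} and~\eqref{eq:fluid} give
\begin{equation}\label{eq:E}
E_t\le E_{t-1}+\frac Cm\big(\gamma_t+\sqrt\eta\big)\ .
\end{equation}

\subsection{Error Analysis}

Fix $t$. For $0\le s\le t$, define the vector-valued martingale
\begin{equation*}
Y_s(v)\triangleq p_t+\sum_{r\le s}\xi_r(v)K_{r+1}\cdots K_t\ .
\end{equation*}
Stochastic matrices do not increase the $\ell_1$ norm of a row vector. Iterating~\eqref{eq:decomp} therefore gives
\begin{equation}\label{eq:Y}
\big\|\sigma_s(v)K_{s+1}\cdots K_t-Y_s(v)\big\|_1\le\Err_s(v)\ .
\end{equation}
Let $M_s(v)$ be $Y_s(v)$ stopped at the first time at which $\Err(v)$ exceeds one. By~\eqref{eq:xi} and~\eqref{eq:Y}, we have $\|M_s(v)\|_1\le2+2d+4d/m\le6d$. Every coordinate of $M$ thus satisfies the hypotheses of Lemma~\ref{lem:decouple}, with initial value given by $p_t$. In addition,
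\begin{equation}\label{eq:close}
\|\sigma_t(v)-M_t(v)\|_1\le C\min\{1,\Err_t(v)\}\ .
\end{equation}

For $t<n$, write $R_{t+1,a}(v)-p_t^{\otimes(d-1)}=A_1(v)+A_2(v)+A_3(v)$, where
\begin{align*}
A_1(v)&=m\sum_x\mu_{t+1}(x)\one[h_a(x)=v]\Big(\bigotimes_{j\ne a}\sigma_t(h_j(x))-\bigotimes_{j\ne a}M_t(h_j(x))\Big)\ ,\\
A_2(v)&=m\sum_x\mu_{t+1}(x)\one[h_a(x)=v]\Big(\bigotimes_{j\ne a}M_t(h_j(x))-p_t^{\otimes(d-1)}\Big)\ ,\\
A_3(v)&=\big(D_{t+1,a}(v)-1\big)\,p_t^{\otimes(d-1)}\ .
\end{align*}
For $A_1$, we replace one tensor factor at a time and use~\eqref{eq:close}:
\begin{align*}
\av_v\|A_1(v)\|_1&\le C\sum_{j\ne a}\av_uD_{t+1,j}(u)\min\{1,\Err_t(u)\}\\
&\le C\sum_{j\ne a}\av_u\big(\Err_t(u)+|D_{t+1,j}(u)-1|\big)\ .
\end{align*}
Lemma~\ref{lem:decouple} applies to each of the $|\Q|^{d-1}$ coordinates of $A_2$, and~\eqref{eq:degree} controls $A_3$. Taking expectations,
\begin{equation}\label{eq:gamma}
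\gamma_{t+1}\le C\big(E_t+|\Q|^{d-1}\sqrt\eta\big)\ .
\end{equation}
Substitute~\eqref{eq:gamma} into~\eqref{eq:E}. There are at most $\alpha m$ steps, so the discrete Gr\"onwall inequality gives
\begin{equation}\label{eq:final}
E_t+\gamma_t\le C|\Q|^{d-1}\sqrt\eta\ ,\quad\forall t\in[n]\ .
\end{equation}

By~\eqref{eq:Y}, the vector $\hat p_t=\av_v\sigma_t(v)$ is within $\av_v\Err_t(v)$ of $\av_vY_t(v)$. By~\eqref{eq:xi}, each coordinate of $\av_vY_s(v)$ is a martingale with increments at most $C/m$, and $\av_vY_0(v)=p_t$. Hence
\begin{equation*}
\E\|\hat p_t-p_t\|_1\le E_t+C|\Q|/\sqrt m\le C|\Q|^{d-1}m^{-\delta/4}\ .
\end{equation*}

Finally, given $\G_{t-1}$, the law of $\mathbf q_t$ restricted to ordinary keys is $\av_v\sigma_{t-1}(v)\otimes R_{t,1}(v)$. The $\ell_1$ distance from the law of $\mathbf q_t$ to $p_{t-1}^{\otimes d}$ is therefore at most
\begin{equation*}
(1+\alpha)\eta+\gamma_t+\E\|\hat p_{t-1}-p_{t-1}\|_1\ .
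\end{equation*}
With~\eqref{eq:final}, this proves the second claim. \hfill$\square$

\section{Three Standard Inequalities}\label{app:B}

\begin{lemma}[Matrix Bernstein Inequality~\cite{Tropp}]\label{lem:bernstein}
Let $A_i$ be finitely many independent, centred, real $m\times m$ matrices with $\|A_i\|\le R$. Suppose that $\|\sum_i\E A_iA_i^\top\|$ and $\|\sum_i\E A_i^\top A_i\|$ are at most $\sigma^2$. Then, for $u\ge0$,
\begin{equation*}
\Pr\Big[\big\|\textstyle\sum_iA_i\big\|\ge u\Big]\le2m\exp\Big(-\dfrac{u^2/2}{\sigma^2+Ru/3}\Big)\ .
\end{equation*}
\end{lemma}

\medskip
\begin{lemma}[Lenglart's Inequality~\cite{Lenglart}]\label{lem:lenglart}
Let $N$ count the occurrences among finitely many adapted events, and let $\Lambda$ be the sum of their conditional probabilities given the past. Then $\Pr[N>x,\ \Lambda\le y]\le y/x$ for all $x,y>0$.
\end{lemma}
\medskip

\begin{IEEEproof}
Stop just before the running sum of conditional probabilities first exceeds $y$. The stopped count has mean at most $y$, and it equals $N$ when $\Lambda\le y$.
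\end{IEEEproof}

\medskip
\begin{lemma}\label{lem:pinsker}
If $\Pi_0,\ldots,\Pi_t$ is a martingale of probability vectors on a set of $L$ points, then
\begin{equation*}
\sum_{s=1}^t\E\|\Delta\Pi_s\|_1\le\sqrt{2t\ln L}\ .
\end{equation*}
\end{lemma}
\medskip

\begin{IEEEproof}
Measure entropy $H$ and divergence $D$ in nats. The martingale property gives $\E D(\Pi_s\|\Pi_{s-1})=\E H(\Pi_{s-1})-\E H(\Pi_s)$. These divergences therefore sum to at most $\ln L$. Pinsker's inequality~\cite{CT} gives $\|\Delta\Pi_s\|_1^2\le2D(\Pi_s\|\Pi_{s-1})$, and the Cauchy--Schwarz inequality completes the proof.
\end{IEEEproof}

\end{document}
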